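\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\wind}{\mathrm{wind}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Sharp regularity thresholds for Kakeya maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A continuous map $c:B^{n-1}(0,1)\to\R^{n-1}$ determines the Kakeya set
$$K(c)=\{(c(v)+tv,t): |v|\le 1,\ 0\le t\le 1\}\subset\R^n.$$
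Fu and Gan proved that enough regularity of $c|_{S^{n-2}}$ forces $|K(c)|>0$. For $n\ge4$ we find the critical exponents in both of their theorems.

\noindent
(1) The condition $c|_{S^{n-2}}\in C^\alpha$ forces positive measure if $\alpha>\frac{n-2}{n-1}$, and does not if $\alpha<\frac{n-2}{n-1}$.

\noindent
(2) The condition $c|_{S^{n-2}}\in W^{1,p}$ forces positive measure if and only if $p\ge n-2$.

The examples of measure zero rest on an exact formula, in terms of winding numbers, for the least measure of $K(c)$ among all $c$ with given continuous boundary values. The case $\alpha=\frac{n-2}{n-1}$ is left open.
\end{abstract}

\maketitle

\section{Introduction}

Besicovitch showed that a set of measure zero in $\R^n$ can contain a unit segment in every direction. The Kakeya conjecture predicts that such a set still has dimension $n$. This is known for $n=2$ \cite{Da71} and $n=3$ \cite{WZ}, and has been announced for $n=4$ \cite{OAI}. Our subject is the measure of these sets. We ask how regularly the segments must depend on their directions in order to rule out measure zero.

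We work in the setting of Fu and Gan \cite{FG}. Throughout, $d=n-1$, $D$ is the closed unit ball of $\R^d$, and $S=S^{n-2}$ is its boundary.

\begin{definition}[Kakeya map]
The Kakeya map of a continuous $c:D\to\R^d$ is
$$D\times[0,1]\to\R^n,\qquad (v,t)\mapsto(c(v)+tv,t).$$
Its image is the Kakeya set $K(c)$.
\end{definition}

It is proved in \cite{FG} that $|K(c)|>0$ if $c|_S\in C^\alpha$ with $\alpha>\frac{(n-2)n}{(n-1)^2}$, or if $c|_S\in W^{1,p}$ with $p>n-2$. In the opposite direction, J\"arvenp\"a\"a, J\"arvenp\"a\"a, Keleti and M\'ath\'e \cite{JJKM} showed that unit segments depending continuously on their direction can fit in a set of arbitrarily small measure. The following two theorems locate the transition between positive and zero measure.

\begin{theorem}\label{holder}
Let $n\ge4$.
\begin{enumerate}
\item If $c$ is continuous and $c|_S\in C^\alpha$ for some $\alpha>\frac{n-2}{n-1}$, then $|K(c)|>0$.
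\item For every $0<\alpha<\frac{n-2}{n-1}$ there is a continuous $c$ with $c|_S\in C^\alpha$ and $|K(c)|=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sobolev}
Let $n\ge4$.
\begin{enumerate}
\item If $c$ is continuous and $c|_S\in W^{1,n-2}$, then $|K(c)|>0$.
\item There is a continuous $c$ with $c|_S\in W^{1,p}$ for all $1\le p<n-2$ and $|K(c)|=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first parts are short. They combine the polynomial observation of Katz and Rogers \cite{KR}, which is also used in \cite{FG}, with the integrability of the Brouwer degree of rough maps. For H\"older maps the latter is due to Olbermann \cite{Ol} and Z\"ust \cite{Zu}, and we follow the argument of De Lellis and Inauen \cite{DI}. The main work is in the second parts and in Theorem \ref{extension} below. We do not decide the case $\alpha=\frac{n-2}{n-1}$.
\end{remark}

\subsection{Winding number}
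For $z=(y,t)\in\R^d\times[0,1]$ put $a_z(v)=y-tv$. Then $z\in K(c)$ exactly when $c-a_z$ has a zero. Given a continuous $g:S\to\R^d$, let
$$\Sigma(g)=\{(g(v)+tv,t):v\in S,\ t\in[0,1]\}.$$
For $z\notin\Sigma(g)$, let $\wind_g(z)$ be the degree of $(g-a_z)/|g-a_z|:S\to S$. This function is locally constant and vanishes for large $|y|$, so
$$K_*(g):=\Sigma(g)\cup\{z:\wind_g(z)\ne0\}$$
is compact. By an \emph{extension} of $g$ we mean a continuous $c:D\to\R^d$ with $c|_S=g$. Degree theory gives $K(c)\supset K_*(g)$ for every extension, and this inclusion is what underlies \cite{FG}. Our third theorem says that it loses nothing.

\begin{theorem}\label{extension}
Let $n\ge4$. Every continuous $g:S\to\R^d$ has an extension $c$ with $|K(c)\setminus K_*(g)|=0$. In particular,
$$\min_{c|_S=g}|K(c)|=|K_*(g)|.$$
\end{theorem}

We record two facts about the degree. The first gives both positive results.

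\begin{prop}\label{positive}
Let $n\ge3$. If $g$ is continuous and $g\in W^{1-1/d,d}(S)$, that is,
\begin{equation}\label{trace}
\int_S\int_S\frac{|g(u)-g(u')|^d}{|u-u'|^{2(d-1)}}\,du\,du'<\infty,
\end{equation}
then $|K_*(g)|>0$.
\end{prop}

\begin{proof}
We use the usual extension from the trace theorem. For $v\in S$ and $0<h\le 1/2$, let $G((1-h)v)$ be the value at $v$ of the mollification of $g$ at scale $h$. Cut $G$ off smoothly to a map that vanishes for $h\ge1/2$. Then $G$ is an extension of $g$, it is smooth in the interior, and for small $h$,
$$|\nabla G((1-h)v)|^d\lesssim h^{2-3d}\iint_{|u-v|,\,|u'-v|<h}|g(u)-g(u')|^d\,du\,du'.$$
Integrating in $v$ and $h$ and using \eqref{trace}, we get $\nabla G\in L^d(D)$. Hence
$$P(t)=\int_D\det(\nabla G(v)+tI)\,dv$$
is a polynomial with leading term $|D|t^d$. By the area formula, $P(t)$ is the integral in $y$ of the signed number of interior solutions of $G(v)+tv=y$. By Sard's theorem, this number is $\wind_g(y,t)$ for almost every $y$ with $(y,t)\notin\Sigma(g)$. If $|K_*(g)|=0$, then $P(t)=0$ for almost every $t\in[0,1]$, which is impossible.
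\end{proof}

Let $f:D\to\R^d$ be continuous with no zero on $S$. We call $f$ \emph{$\e$-removable} if there is a continuous $f'$ without zeros such that $f'=f$ on $S$ and $\|f'-f\|<\e$. If $V$ is a component of $\{|f|<\e\}\subset D$, we write $\deg(f,V)$ for the Brouwer degree of $f$ on $V\setminus S$ at $0$.

\begin{lemma}\label{hopf}
If $f$ is $\e$-removable, then $\deg(f,V)=0$ for every component $V$ of $\{|f|<\e\}$. Conversely, if all these degrees vanish, then $f$ is $2\e$-removable.
\end{lemma}

\begin{proof}
The linear homotopy from $f$ to $f'$ has no zero on the boundary of $V\setminus S$, which gives the first claim.

For the converse, only finitely many components $V$ contain zeros. In each of them, enclose the zeros in the interior of a compact connected smooth domain $M\subset V\setminus S$. The map $f/|f|:\partial M\to S$ has degree zero, so it extends to $M$ by Hopf's theorem \cite[Chapter 5]{Hi}. Multiply this extension by an extension of $|f|$ from $\partial M$ with values in $(0,\e)$.
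\end{proof}

Here are the ideas behind the constructions. In Theorem \ref{extension} we must move the segments off almost every point outside $K_*(g)$. Lemma \ref{hopf} handles one point, but segments moved off one point may land on others. We choose a set of nearly full measure such that the lines meeting it twice form a zero-dimensional family. General position then lets us combine the perturbations made for different points. To iterate, we need later perturbations to be much smaller. We arrange this by joining zeros of $c-a_z$ along disjoint arcs, a device from the theory of monotone maps on manifolds of dimension at least three (see \cite{Wa}). Both steps use $d\ge3$.

It then remains to find $g$ with $|K_*(g)|=0$. Wrapping a small cap of $S$ around a cube, much as in the examples of \cite{DI}, adds the indicator function of a tube to $\wind_g$. A signed sum of such tubes can cancel $\wind_g$ outside a set of small measure. The number of tubes this takes is enormous, but it does not depend on the scale. So we first pass to a very small scale, where any loss in the H\"older exponent pays for it.

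Section \ref{plane} contains the planar constructions. Theorems \ref{extension}, \ref{holder} and \ref{sobolev} are proved in Sections \ref{contsec}, \ref{holdersec} and \ref{sobolevsec}, respectively. Section \ref{othersec} treats fractional Sobolev spaces and states what remains open.

\medskip
\noindent\textbf{Notation.}\quad From now on $d\ge3$. The constant implied by $\lesssim$ or $\sim$ depends only on $n$ and on any subscripts. We write $|E|$ for Lebesgue measure, $\|\cdot\|$ for the supremum norm, and $\dim$ for topological dimension. Standard facts from dimension theory can be found in \cite{HW}.

\section{Venetian blinds in the plane}\label{plane}

The constructions of this section are variants of classical ones of Davies \cite{Da52} and Falconer \cite{Fa}. Lemma \ref{twocolor} is a form of the fact that a line can be moved within small area if a short piece of it is ignored at each moment; see Chang and Cs\"ornyei \cite{CC}. We prove the versions we need.

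For $w=(v,x)\in\R^2$ put $\pi_tw=x+tv$. We identify $w$ with the \emph{line} $\{(\pi_tw,t):0\le t\le1\}$ of slope $v$, and call $t$ the time. For $E\subset\R^2$ and a closed interval $I\subset[0,1]$, let
$$\Lambda_I(E)=\{(\pi_tw,t):w\in E,\ t\in I\},\qquad \Lambda(E)=\Lambda_{[0,1]}(E).$$
If $E$ is compact, then replacing $E$ by a small neighborhood changes $|\Lambda_I(E)|$ as little as we wish. Put $e_\theta=(1,-\theta)$, so that $\pi_te_\theta=t-\theta$.

\begin{lemma}\label{blind}
Let $I\subset[0,1]$ have endpoints $a\ne b$, in either order. Let $u\in\R^2$ satisfy $\pi_tu\ne0$ for $t\in I$, and put $\nu=(a-b)/\pi_au$. Let $\sigma$ be a segment from $w$ to $w+\lambda e_b$, and let $\eta>0$. Then the endpoints of $\sigma$ are joined by a polygonal path in the $\eta$-neighborhood of $\sigma$ with two kinds of edges:
\begin{itemize}
\item \emph{blinds}, which are positive multiples of $\lambda e_a$ and whose union $E$ satisfies $|\Lambda_I(E)|<\eta$;
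\item \emph{connectors}, which are positive multiples of $\lambda\nu u$ and add up to $\lambda\nu u$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\theta,\theta'\in I$ we have
$$e_\theta=\frac{\pi_\theta u}{\pi_{\theta'}u}\,e_{\theta'}+\frac{\theta'-\theta}{\pi_{\theta'}u}\,u.$$
Let $\theta_j=b+j(a-b)/m$. At stage $0$ the only blind is $\sigma$. At stage $j=1,\dots,m$, use this identity to replace each blind by a fine zigzag of new blinds parallel to $e_{\theta_j}$ and connectors parallel to $u$.

The blinds of stage $j$ have the same orientation and add up to $\lambda(\pi_bu/\pi_{\theta_j}u)e_{\theta_j}$. So for $|t-\theta_j|\le1/m$ their image under $\pi_t$ has length at most $C/m$, with $C$ independent of $m$. Take the later zigzags so fine that all later blinds satisfy this bound with $2C/m$. Then $|\Lambda_I(E)|\le2C/m$ for the final blinds. The sum of the connectors is determined by the endpoints, since $e_a$ and $u$ are independent.
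\end{proof}

\begin{lemma}\label{shrink}
Let $0<b<1$, and let $I$ be $[0,b]$ or $[b,1]$. Let $O\subset\R^2$ be open, and let $E\subset\Lambda(O)$ be compact and disjoint from $\R\times I$. For each $\eta>0$ there is an open $O'\subset O$ with $E\subset\Lambda(O')$ and $|\Lambda_I(O')|<\eta$.
\end{lemma}

\begin{proof}
Suppose $I=[0,b]$. Each point of $E$ is in the relative interior of $\Lambda(\sigma)$ for some short segment $\sigma\subset O$ in the direction $e_b$. Finitely many such $\sigma$ suffice. Apply Lemma \ref{blind} to each of them, within $O$, with $u=e_2$. For $b<t\le1$, the function $\pi_t$ increases along $\sigma$ and along the blinds, and decreases along the connectors. So the image of the blinds under $\pi_t$ contains $\pi_t\sigma$. Let $O'$ be a small neighborhood of the blinds. For $I=[b,1]$ use $u=e_{-1}$.
\end{proof}

\begin{lemma}\label{twocolor}
Let $0<b<a<1$, $I_1=[0,b]$, $I_2=[a,1]$ and $\eta>0$. The endpoints of any segment are joined by a polygonal path in its $\eta$-neighborhood whose edges fall into two classes, with unions $E_1,E_2$ satisfying $|\Lambda_{I_k}(E_k)|<\eta$ for $k=1,2$.
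\end{lemma}

\begin{proof}
Start with a fine zigzag whose edges are parallel to $e_b$ or $e_a$, none of them yet assigned to a class. To an unassigned edge $\lambda e_b$ apply Lemma \ref{blind} with $I=I_1$ and $u=e_a$, and put the blinds in the first class. The connectors stay unassigned and add up to $\frac ba\lambda e_a$. To an unassigned edge $\lambda e_a$ apply the lemma with $I=I_2$ and $u=e_b$, and put the blinds in the second class. The connectors add up to $\frac{1-a}{1-b}\lambda e_b$.

Repeat, with errors whose sum is small. The sum of $|\lambda|$ over the unassigned edges decays geometrically, and each such edge $\sigma$ has $|\Lambda(\sigma)|\le|\lambda|$. After finitely many rounds we can put all the remaining edges in the first class.
\end{proof}

The next proposition is used in Section \ref{contsec}.

\begin{prop}\label{planarset}
For each $\eta>0$ there is a closed $F\subset\R\times[0,1]$ with $|(\R\times[0,1])\setminus F|<\eta$ and the following properties.
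\begin{itemize}
\item[(F1)] For each $v$, the set of $x$ for which the line $(v,x)$ misses $F$ is dense.
\item[(F2)] For each $(y,t)$ and $\tau>0$, the slopes of the lines through $(y,t)$ that meet $F$ at a time $t'$ with $|t'-t|\ge\tau$ form a closed nowhere dense set.
\item[(F3)] The set of lines that meet $F$ at least twice is totally disconnected.
\end{itemize}
\end{prop}

\begin{proof}
We list countably many sets, each of which can be taken as small in measure as we wish. Then $F$ is the complement of an open set of measure less than $\eta$ that contains them all.

For each segment parallel to $e_1$ with rational endpoints, apply Lemma \ref{blind} with $I=[0,1]$ and $u=(0,1)$, staying within a distance equal to the length of the segment. List the set $\Lambda(E)$ of the blinds. The slope is constant along connectors, so every slope that occurs in the segment occurs in a blind. This gives (F1).

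Next, apply Lemma \ref{shrink} for each $I$ with rational $b$, each rational rectangle $E$ disjoint from $\R\times I$, and each $O=V\times\R$ with $V$ a rational open interval. List $\Lambda_I(O')$. Then for $t\notin I$, the lines through $(y,t)$ that miss $F$ during $I$ have a dense set of slopes. The set in (F2) is the union of two closed sets, corresponding to $t'\le t-\tau$ and $t'\ge t+\tau$, and each of them misses such a dense set.

Finally, take rational $0<b<a<1$, a rational square, and $j\ge1$. Replace the sides of the square by paths from Lemma \ref{twocolor} within distance $1/j$, and list $\Lambda_{I_1}(E_1)$ and $\Lambda_{I_2}(E_2)$. The closed set of lines that meet $F$ during both $I_1$ and $I_2$ misses all the resulting closed paths. Any two of its points are separated by one of these paths, so it has dimension at most zero. The countable sum theorem gives (F3).
\end{proof}

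The last lemma of this section is used in Section \ref{holdersec}. It writes a function of time as a signed sum of periodic families of strips, outside other such families whose union is small.

\begin{lemma}\label{pattern}
Let $h:[0,1]\to\Z$ be a step function, $J\subset[0,1]$ a finite union of closed intervals, and $\eta>0$. There are $\theta>0$ and finitely many triples $(u_j,H_j,k_j)$, with $u_j\in\R$, $H_j\subset\R$ a $1$-periodic set and $k_j\in\{-1,0,1\}$, such that the following hold.
\begin{enumerate}
\item Let $(\zeta,t)\in\R\times[0,1]$, and suppose $|\zeta_j-(\zeta-tu_j)|\le\theta$ for all $j$. Then either $\zeta_j\in H_j$ for some $j$ with $k_j=0$, or else $t\notin J$ and $\sum_jk_j\one_{H_j}(\zeta_j)=h(t)$.
\item The set of $(\zeta,t)\in[0,1]^2$ such that $\dist(\zeta-tu_j,H_j)\le\theta$ for some $j$ with $k_j=0$ has measure $\lesssim|J|+\eta$.
\end{enumerate}
\end{lemma}

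\begin{proof}
A \emph{strip} is a set $\{(y,t)\in\R\times[0,1]:y-tu\in H\}$ with $H$ a bounded interval.

\emph{Step 1. A compact set $E\subset\R\times[0,1]$ is covered by finitely many open strips whose union has measure $\lesssim|E|+\eta$.} Cover $E$ by squares $Y\times I$ of a fine grid, of side $\lambda$ and total area at most $|E|+\eta$. For each square let
$$O=\{(v,x):|v|<\lambda,\ \dist(x,Y)<\lambda\}.$$
Apply Lemma \ref{shrink} at most twice, for the times at distance at least $\lambda$ before and after $I$. We obtain an open $O'\subset O$ with $Y\times I\subset\Lambda(O')$ and $|\Lambda(O')|\le16\lambda^2$. The set $\Lambda(O')$ is a union of open strips, so compactness finishes this step.

\emph{Step 2. Outside a compact set of arbitrarily small measure, $h(t)\one_{[0,1)}(y)$ is an integer combination of indicators of strips.} For a segment $\sigma$ from $w$ to $w'$, put
$$\chi_\sigma(y,t)=\one_{\{y<\pi_tw'\}}-\one_{\{y<\pi_tw\}}.$$
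This function is additive along paths and vanishes outside $\Lambda(\sigma)$. If $\sigma$ is parallel to $(0,1)$, it is the indicator of a strip up to sign. Any $\sigma$ can be replaced by one edge parallel to $(0,1)$ and one parallel to $e_1$. So Lemma \ref{blind}, with $I=[0,1]$ and $u=(0,1)$, shows that every $\chi_\sigma$ has the property claimed in this step.

Given $t_0\in(0,1)$, take $b<t_0<a$ close to $t_0$. Apply Lemma \ref{twocolor} to the segment from $(0,0)$ to $(0,1)$, for which $\chi=\one_{[0,1)}(y)$. The sum of $\chi_\sigma$ over the edges of the first class equals $\one_{\{t>t_0\}}\one_{[0,1)}(y)$ outside
$$\Lambda_{I_1}(E_1)\cup\Lambda_{I_2}(E_2)\cup([-2,3]\times[b,a]).$$
The claim for $h$ follows by linearity.

\emph{Step 3.} Write the combination from Step 2 with coefficients $k_j=\pm1$ and intervals of length less than $1$, with an exceptional set of measure less than $\eta$. Enlarge the exceptional set to a compact $E$ with $|E|\le|J|+2\eta$ that contains $[0,1]\times J$ and a neighborhood of the boundary lines of these strips. Cover $E$ by Step 1, and give the covering strips the coefficient $k_j=0$. For each strip $\{y-tu_j\in H\}$ put $H_j=H+\Z$.

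Take $\theta$ small. If $(\zeta,t)$ lies in an integer translate of $E$, then the first alternative in (1) holds, since the covering is open and $E$ is compact. Otherwise $t\notin J$, and $\one_{H_j}(\zeta_j)=\one_{H_j}(\zeta-tu_j)$ whenever $k_j\ne0$. Summing the identity of Step 2 over integer translates then gives the second alternative. The bound in (2) comes from Step 1.
\end{proof}

\section{Continuous Kakeya map}\label{contsec}

In this section we prove Theorem \ref{extension}. Fix a continuous $g:S\to\R^d$.

For a compact $Z\subset\R^d\times[0,1]$, define the compact set
$$\B(Z)=\{(v,x)\in D\times\R^d:(x+tv,t)\in Z\text{ for some }t\}.$$
We say that $c$ \emph{avoids} $Z$ if $K(c)\cap Z=\emptyset$, or equivalently if the graph of $c$ misses $\B(Z)$.

\begin{definition}
A compact set $Z\subset(\R^d\times[0,1])\setminus K_*(g)$ is \emph{admissible} if there is a closed set $F$ satisfying (F1)--(F3) such that $(y_i,t)\in F$ for all $(y,t)\in Z$ and $1\le i\le d$.
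\end{definition}

By Proposition \ref{planarset}, countably many admissible sets cover almost all of $(\R^d\times[0,1])\setminus K_*(g)$. By (F1), any two points of $F$ are separated by a line of slope $0$ or $1$ that misses $F$. Hence admissible sets are totally disconnected.

\begin{lemma}[General position]\label{gp}
Let $Z$ be admissible. Let $u:Y\to D$ and $h:Y\to\R^d$ be continuous maps on a compact metric space. Assume one of the following.
\begin{enumerate}
\item $\dim Y\le d-1$ and $X=\B(Z)$.
\item $Y=D\times[0,1]$, $u(v,s)=v$, and $X=\B(Z')\cap\B(Z'')$ for disjoint compact sets $Z',Z''\subset Z$.
\end{enumerate}
Then $h$ is a uniform limit of continuous maps $h'$ such that $(u,h')$ misses $X$. If $(u,h)$ already misses $X$ on a closed set $Y_0$, we may take $h'=h$ on $Y_0$.
\end{lemma}

\begin{proof}
The last sentence follows from the rest by a cutoff, since all small perturbations of $h$ miss $X$ on a fixed neighborhood of $Y_0$.

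Let $C_F\subset\R^2$ be the closed set of lines that meet $F$. Every $(v,x)\in\B(Z)$ has $(v_i,x_i)\in C_F$ for all $i$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $A\subset Y$ is a finite disjoint union of closed sets of small enough diameter, then a small change of the single coordinate $h_i$ makes $(u_i,h_i)\notin C_F$ on $A$.
\end{itemize}
Indeed, by (F1) and compactness, on each small set there is a constant $x$ close to $h_i$ with $(u_i,x)\notin C_F$. Use these constants on $A$, and extend the change by Tietze's theorem.

In case (1), Ostrand's theorem \cite{Os} says that $Y$ is a union of $d$ sets $A_1,\dots,A_d$ of the kind in $(*)$, with pieces as small as we wish. Change $h_i$ on $A_i$ for each $i$.

In case (2), let $C_i$ be the image of $X$ under $(v,x)\mapsto(v_i,x_i)$. A line in $X$ meets $Z$ at two different times, so $C_i$ is totally disconnected by (F3). Approximate $h$ by a generic piecewise affine map on a triangulation of $[-1,1]^d\times[0,1]$. Then $\partial(h_1,h_2)/\partial(v_d,s)$ is invertible on each top-dimensional simplex. Since $d\ge3$, the map
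$$(v,s)\mapsto(v_i,h_i(v,s))_{1\le i\le d-1}$$
is injective on each simplex. The preimage $A\subset Y$ of $C_1\times\dots\times C_{d-1}$ is therefore compact and of dimension at most zero. Outside $A$, the map $(u,h)$ misses $X$ whatever $h_d$ is. Apply $(*)$ to $A$ with $i=d$.
\end{proof}

Our first task is to remove a whole admissible set at the same cost as one point.

\begin{prop}\label{simultaneous}
Let $c$ be an extension of $g$, and let $Z$ be admissible. If $c-a_z$ is $\e$-removable for every $z\in Z$, then some extension $c'$ with $\|c'-c\|<\e$ avoids $Z$.
\end{prop}

\begin{proof}
Let $\mathcal U$ be the set of extensions at distance less than $\e$ from $c$. Each point of $Z$ has a neighborhood that is avoided by some element of $\mathcal U$. As $Z$ is totally disconnected, it splits into finitely many disjoint compact sets, each avoided by some element of $\mathcal U$. By induction it suffices to show the following. If $Z',Z''\subset Z$ are disjoint and compact, $c'\in\mathcal U$ avoids $Z'$, and $c''\in\mathcal U$ avoids $Z''$, then some element of $\mathcal U$ avoids $Z'\cup Z''$.

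Let $H(v,s)=(1-s)c'(v)+sc''(v)$, and put
$$A'=\{(v,s):(v,H(v,s))\in\B(Z')\},\qquad A''=\{(v,s):(v,H(v,s))\in\B(Z'')\}.$$
Let $P',P''\subset D$ be the projections of these compact sets. We have
\begin{equation}\label{ends}
H(\cdot,s)\in\mathcal U\text{ for all }s,\qquad A'\cap(D\times\{0\})=\emptyset,\qquad A''\cap(D\times\{1\})=\emptyset.
\end{equation}
We make three small perturbations of $H$, none of which changes it on $S\times[0,1]$. They preserve \eqref{ends}, and $A'$ and $A''$ always miss $S\times[0,1]$.

First, by Lemma \ref{gp}(2), we arrange that $A'\cap A''=\emptyset$. This too is stable under small perturbations.

Second, we arrange that $\dim P'\le d-2$. Let $\ell$ be a chord of $D$ parallel to a coordinate axis, whose other $d-1$ coordinates are rational. Since $\dim(\ell\times[0,1])\le2\le d-1$, Lemma \ref{gp}(1) and Tietze's theorem show that $P'\cap\ell=\emptyset$ for an open dense set of $H$ with the given values on $S\times[0,1]$. By Baire's theorem we can have this for all such $\ell$. Then every point of $P'$ has at most $d-2$ rational coordinates, and the set of such points has dimension $d-2$.

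Third, choose an open $O\supset A''$ whose closure misses $A'$ and $S\times[0,1]$. Apply Lemma \ref{gp}(1) to $\B(Z'')$, with $Y=P'\times[0,1]$ and $Y_0=Y\setminus O$. Extend the resulting perturbation to a small one that vanishes outside $O$. If it is small enough, it does not change $A'$. Now $P'\cap P''=\emptyset$.

Take a continuous $s:D\to[0,1]$ equal to $0$ on $P'$ and to $1$ on $P''$. By \eqref{ends}, the point $(v,s(v))$ never lies in $A'\cup A''$. So $v\mapsto H(v,s(v))$ belongs to $\mathcal U$ and avoids $Z'\cup Z''$.
\end{proof}

Our second task is to make all points cheaper to remove while staying away from $Z$. It is essential that $\kappa$ below does not depend on $\e'$.

\begin{prop}\label{refine}
Let $c$ be an extension that avoids an admissible set $Z$. Suppose $c-a_z$ is $\e$-removable for every $z\notin K_*(g)$. Then there is $\kappa>0$ such that for every $\e'>0$ there is an extension $c'$ with these properties:
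\begin{enumerate}
\item $\|c'-c\|\le6\e$;
\item the graph of $c'$ is at distance at least $\kappa$ from $\B(Z)$;
\item $c'-a_z$ is $\e'$-removable for every $z\notin K_*(g)$.
\end{enumerate}
\end{prop}

\begin{proof}
After a change of less than $\e/2$, we may assume that $c$ is smooth in the interior of $D$ and still avoids $Z$. Then $f_z:=c-a_z$ is $\frac32\e$-removable for $z\notin K_*(g)$.

\emph{Step 1. The choice of $\kappa$.} Let $z\in\R^d\times[0,1]$ be arbitrary. Call a path $\gamma:[0,1]\to D$ a \emph{$\kappa$-bridge} for $z$ if $|f_z\circ\gamma|<3\e$ and the following holds. There is a continuous $q:[0,1]^2\to\R^d$, with $|q|<\e$ and vanishing on the boundary of the square, such that with
$$k(s,r)=q(s,r)-rf_z(\gamma(s))$$
all points $(\gamma(s),c(\gamma(s))+k(s,r))$ are at distance more than $2\kappa$ from $\B(Z)$. This is an open condition on $(z,\gamma)$. As $r$ goes from $0$ to $1$, it deforms $c\circ\gamma$ into $a_z\circ\gamma$.

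Call $(z,v_0,v_1)$ \emph{linked} if $v_0$ and $v_1$ lie in one component of $\{|f_z|\le2\e\}$. Linked triples form a closed set, since a Hausdorff limit of continua is a continuum. We claim that there are $\kappa,\de_0>0$ such that, for every linked triple with $|f_z(v_0)|,|f_z(v_1)|\le\de_0$, some $\kappa$-bridge for $z$ joins $v_0$ to $v_1$.

By compactness and openness, it is enough to find a bridge, with some $\kappa>0$, for a single linked triple with $f_z(v_0)=f_z(v_1)=0$. Here $z\in K(c)$, so $z$ has positive distance from $Z$. By (F2), the compact set
$$R=\{v\in D:(v,a_z(v))\in\B(Z)\}$$
lies in a product of $d$ nowhere dense subsets of $\R$. So $\dim R\le0$, and $R$ does not disconnect any connected open set. Also $v_0,v_1\notin R$, because $c$ avoids $Z$. Hence some path $\gamma$ joins $v_0$ to $v_1$ in $\{|f_z|<3\e\}\setminus R$. With $q=0$, the points above miss $\B(Z)$ when $(s,r)$ is on the boundary of the square. Lemma \ref{gp}(1) now provides $q$, and the claim follows.

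We decrease $\kappa$ so that the graph of $c$ is also at distance more than $2\kappa$ from $\B(Z)$.

\emph{Step 2. The construction of $c'$.} Fix $0<\de<\frac1{20}\min(\de_0,\e,\e',\kappa)$. Choose finitely many points $z_j$ such that every $z=(y,t)$ with $|y|\le\|c\|+6\e+1$ has $\|a_z-a_{z_j}\|<\de$ for some $j$. By Sard's theorem we may assume that the interior zeros of $f_j:=f_{z_j}$ are isolated. Put
$$I_j=f_j^{-1}(0)\cup\{v\in S:|f_j(v)|\le2\de\},\qquad O_j=\{|f_j|<3\de\}.$$
Only finitely many components of $O_j$ meet the compact set $I_j$. Whenever two of these lie in one component of $\{|f_j|<2\e\}$, choose a $\kappa$-bridge for $z_j$ from one to the other. Since $d\ge3$, we can perturb all these bridges, for all $j$, into pairwise disjoint smooth arcs in the interior of $D$ that miss every $I_i$.

Let $\gamma$ be one of the bridges for $z_j$, with its maps $q$ and $k$. Choose $\tau>0$ so that $\gamma(s)\in O_j$ and $|q(s,\cdot)|<\de$ for $s\notin[\tau,1-\tau]$. A square has dimension less than $d$. So we can change $k$ by less than $\de$, keeping $k(s,0)=0$, so that
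\begin{equation}\label{nozero}
f_i(\gamma(s))+k(s,r)\ne0\qquad\text{for all }i,s,r.
\end{equation}
Choose a continuous $s:D\to[0,1]$ with $s\circ\gamma=\mathrm{id}$. Let $N_\gamma$ be a thin closed neighborhood of $\gamma([\tau,1-\tau])$, and let $r:D\to[0,1]$ be a continuous function that equals $1$ on this subarc and is supported in $N_\gamma$. Define
$$c'(v)=c(v)+k(s(v),r(v))\quad\text{on each }N_\gamma,$$
and $c'=c$ elsewhere. Write $f_i'=c'-a_{z_i}$.

If the $N_\gamma$ are thin enough, each of them misses the others, the other arcs, all endpoints, $S$, and all the $I_i$. Moreover $\gamma(s(v))$ is as close to $v\in N_\gamma$ as we like. So (1) and (2) hold, and by \eqref{nozero} no $f_i'$ vanishes on any $N_\gamma$. Along a bridge for $z_j$ we have $|f'_j|<5\de$.

Arcs do not disconnect open sets when $d\ge3$. Consider the compact set consisting of $I_j$ and the endpoints of the bridges for $z_j$. If the $N_\gamma$ are thin enough, any two of its points that lie in one component of $O_j$ are still connected in $O_j\setminus\bigcup N_\gamma$, where $f'_j=f_j$. We conclude:
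\begin{itemize}
\item[$(**)$] Points of $I_j$ in one component of $\{|f_j|<2\e\}$ lie in one component of $\{|f'_j|<5\de\}$.
\end{itemize}

\emph{Step 3. The proof of (3).} Let $z=(y,t)\notin K_*(g)$. If $|y|>\|c\|+6\e+1$, then $c'-a_z$ has no zeros. Otherwise choose $j$ with $\|a_z-a_{z_j}\|<\de$.

Take a collar of $S$ that misses all the $N_\gamma$ and is so thin that $f_j$ varies by less than $\de$ along its radial segments. Let $\chi:D\to[0,1]$ be continuous, supported in the collar, and equal to $1$ on $S$. Put
$$\phi=f_j+\chi\,(a_{z_j}-a_z),\qquad \phi'=f'_j+\chi\,(a_{z_j}-a_z).$$
These maps equal $g-a_z$ on $S$, and are within $\de$ of $f_z$ and $c'-a_z$, respectively. They have the same zeros and agree near them. Each zero either lies in $I_j$ or is joined to $I_j$ by a radial segment of the collar on which $|f_j|=|f'_j|<2\de$.

By $(**)$, the zeros in one component of $\{|\phi|<\frac32\e+\de\}$ therefore lie in one component of $\{|\phi'|<6\de\}$. Since $\phi$ is $(\frac32\e+\de)$-removable, Lemma \ref{hopf} says that it has degree zero on each component of the first set. By excision and additivity, $\phi'$ has degree zero on each component of the second. So $\phi'$ is $12\de$-removable, and $c'-a_z$ is $13\de$-removable.
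\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Let $Z_1,Z_2,\dots$ be admissible sets that cover almost all of the complement of $K_*(g)$. Let $c_0$ be any extension. If $c_0-a_z$ has a zero, then $\|c_0-a_z\|\le2\|c_0\|+2$. So by Lemma \ref{hopf} there is $\e_0$ such that $c_0-a_z$ is $\e_0$-removable for all $z\notin K_*(g)$.

Suppose $c_{k-1}$ and $\e_{k-1}$ have this property. Proposition \ref{simultaneous} gives an extension within $\e_{k-1}$ of $c_{k-1}$ that avoids $Z_k$. Apply Proposition \ref{refine} to it, with $\e=2\e_{k-1}$. We get $\kappa_k>0$, and we then take
$$\e'=\e_k:=\min(\e_{k-1}/2,\ \kappa_k/100).$$
The resulting extension $c_k$ has the same property with $\e_k$, and $\|c_k-c_{k-1}\|\le13\e_{k-1}$.

The $c_k$ converge to an extension $c$ with $\|c-c_k\|\le26\e_k<\kappa_k$. Hence $c$ avoids every $Z_k$.
\end{proof}

\section{H\"older continuous Kakeya map}\label{holdersec}

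If $g\in C^\alpha$ with $\alpha>\frac{d-1}d$, then \eqref{trace} holds. So Proposition \ref{positive} proves Theorem \ref{holder}(1). By Theorem \ref{extension}, part (2) reduces to the following statement.

\begin{theorem}\label{holderboundary}
For every $0<\alpha<\frac{d-1}d$ there is $g\in C^\alpha(S,\R^d)$ with $|K_*(g)|=0$.
\end{theorem}

Fix $\beta$ with $\alpha<\beta<\frac{d-1}d$. Fix $\mu>0$ with $4\mu<1-\alpha/\beta$ and $2\mu<1/\beta-1$. Let $L_0$ be large in terms of these constants and $d$. For $0<\rho\le2$ put
$$L(\rho)=\lceil L_0\rho^{-\mu}\rceil,\qquad \de(\rho)=\frac{\rho}{L(\rho)^2},\qquad \omega(\rho)=\frac{\de(\rho)}{2\rho^{1/\beta}}.$$
Then $\omega(\rho)\to\infty$ as $\rho\to0$, and $\omega_0:=\inf\omega>0$.

We shall obtain $g$ as a limit of Lipschitz maps. For a Lipschitz map, $\Sigma(g)$ is a compact null set. At each stage we keep some caps on which the map is constant, to be used later.

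\begin{definition}[Reserve]
Let $g:S\to\R^d$ be Lipschitz. A \emph{reserve} of $g$ of size $\rho\le2$ is a pair $(B,\rho)$, where $B=\{u\in S:|u-v|\le r\}$ is a cap of radius $0<r<\de(\rho)$ on which $g$ has a constant value $x$. Its \emph{cube} and its \emph{tube} are
$$Q=x+[-\rho,\rho]^d,\qquad T=\{(y,t)\in\R^d\times[0,1]:y-tv\in Q\}.$$
Its \emph{slack} is $r/\rho^{1/\beta}$. The reserve is \emph{wide} if its slack is at least $\omega_0$.
\end{definition}

Distances to $Q$ and to its subsets are measured in the maximum norm.

\begin{lemma}[Subdivision]\label{subdivide}
Let $(B,\rho)$ be a reserve of $g$, let $k\in\{-1,0,1\}$, and write $L=L(\rho)$, $\de=\de(\rho)$. We can change $g$ inside $B$ to a Lipschitz map $g'$ that has finitely many reserves with disjoint caps in $B$. They are of two kinds, \emph{main} and \emph{seam}, and the following hold.
\begin{enumerate}
\item $g'(B)\subset Q$ and $\Lip(g'-g)\lesssim L^3\rho/r$.
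\item All new reserves have size at most $\rho/L$. The main ones have a common size, and their tubes are disjoint subsets of $T$.
\item The measures of the seam tubes have sum $\lesssim|T|/L$. These tubes contain all $(y,t)$ with $\dist(y-tv,\partial Q)\le3\de$.
\item Outside the seam tubes, the main tubes cover $T$, and $\wind_{g'}-\wind_g=k\one_T$ almost everywhere.
\item A new reserve of size $\rho'$ has slack at least $\min(2r/\rho^{1/\beta},\omega(\rho'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of $x'\in Q$ such that some coordinate of $x'-x$ lies in $(\rho/L)\Z$. It contains $x$, and any two of its points are joined by a path in $\Xi$ of length $\lesssim\rho$. Cut $Q$ into $L^d$ equal subcubes. Their centers and boundaries lie in $\Xi$.

The main reserves will have these centers as values, and size $\rho/L-\de$. The seam reserves will have the points of $\Xi\cap(x+\de\Z^d)$ as values, and size $5\de$. There are $\lesssim L^{2d-1}$ such points.

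Choose disjoint caps in $B$ as follows: one of radius $\sim rL^{-d/(d-1)}$ for each main reserve, one of radius $\sim rL^{-(2d-1)/(d-1)}$ for each seam reserve, and one more of radius $\sim r$. On the cap assigned to a reserve of size $\rho'$, let $g'$ be radial. On the outer half it runs along a path in $\Xi$ from $x$ to the prescribed value, and on the inner half it is constant. The inner half, reduced to radius $\de(\rho')/2$ if it is larger, is the cap of the new reserve. On the last cap, $g'$ runs radially in $\Xi$ from $x$ to a point of $\partial Q$, and then wraps the inner half around $\partial Q$ with degree $k$. Elsewhere $g'=g$.

This gives (1). It also gives (5) for large $L_0$, because $\frac1\beta>\frac d{d-1}$ and $\frac2\beta>\frac{2d-1}{d-1}$.

The centers of the new caps are within $r<\de$ of $v$. So if $(y,t)$ is in a main tube, then $y-tv$ is in the interior of the corresponding subcube. Conversely, if $y-tv$ is in a subcube and more than $3\de$ from its boundary, then $(y,t)$ is in the corresponding main tube. Also, the seam tubes contain all $(y,t)$ with $\dist(y-tv,\Xi)\le3\de$, and the sum of their measures is $\lesssim L^{2d-1}\de^d\sim|T|/L$. This proves (2), (3) and the first part of (4).

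Finally, let $z=(y,t)\notin\Sigma(g)$ lie outside the seam tubes. Then $\wind_{g'}(z)-\wind_g(z)$ is the degree about $0$ of the map on the double of $B$ given by $g'(u)+tu-y$ on one copy and $x+tu-y$ on the other. Since $g'(B)\subset\Xi$, we can deform $tu$ to $tv$ without meeting $0$. The radial parts then factor through intervals and contribute nothing. The wrapping, suitably oriented, contributes $k\one_Q(y-tv)$.
\end{proof}

To \emph{refine} a reserve means to subdivide it with $k=0$, then subdivide all the resulting main reserves with $k=0$, and so on for finitely many generations. Since $L_0$ is large, $L$ at least doubles from one generation to the next. So the measures of all the seam tubes produced have sum
\begin{equation}\label{seams}
\lesssim|T|/L(\rho),
\end{equation}
however many generations there are. Outside these seam tubes the winding number is unchanged, and the last main tubes partition $T$. By (5), wide reserves produce wide reserves, and the slack of the last main reserves tends to infinity with the number of generations.

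We allow three \emph{moves}: subdividing a wide reserve, replacing $(B,\rho)$ by finitely many wide reserves $(B_j,\rho)$ with disjoint caps $B_j\subset B$, and discarding a reserve.

\begin{prop}\label{cancel}
Let $(B,\rho)$ be a wide reserve of $g$ with tube $T$, and let $\eta>0$. Let $f:\R^d\times[0,1]\to\Z$ vanish outside $T$ and be locally constant outside a compact null set. Then finitely many moves lead to a map $g'$ and two classes of wide reserves such that:
\begin{enumerate}
\item the union of the tubes of the first class has measure $\lesssim\eta$;
\item the measures of the tubes of the second class have sum at most $|T|/2$;
\item $\wind_{g'}-\wind_g=f$ almost everywhere outside the tubes of both classes.
\end{enumerate}
\end{prop}

\begin{proof}
The second class will consist of all the seam reserves that we create.

\emph{Step 1. A finite list of patterns.} Let $E$ be the compact null set, and choose an open $O\supset E$ with $|O|<\eta$. By compactness, $|f|\le M$ outside $O$ for some $M$. Cut $[0,1]$ into $m$ equal closed intervals. They cut every tube into $m$ pieces. Take $m$ so large that, for tubes of size at most $1/m$, every piece that meets $E$ lies in $O$.

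For such a tube $T'$, let $J=J(T')$ be the union of the intervals whose pieces lie in $O$. On each other piece, $f$ is a constant of absolute value at most $M$. So $f(y,t)=h(t)$ on $T'$ for $t\notin J$, where $h$ is a step function that we set equal to $0$ on $J$. Only finitely many pairs $(h,J)$ can occur. For each of them, fix the data given by Lemma \ref{pattern}, with $\eta/|T|$ in place of $\eta$. Let $A\ge1$ be a common bound for the number of triples, for $|u_j|$ and for $1/\theta$.

\emph{Step 2. Passing to a small scale.} Refine $(B,\rho)$ until the main reserves have size $\rho'\le1/m$, and until $1/\rho'$ and their slack are very large in terms of $A$. By \eqref{seams}, the seams so far contribute at most $|T|/4$ to (2). The last main tubes $T'$ are disjoint, so
\begin{equation}\label{badtimes}
\sum_{T'}|J(T')|\,|T'|\le|O|<\eta.
\end{equation}

\emph{Step 3. Installing the patterns.} Consider one of the last main reserves $(B',\rho')$, with center $v$, radius $r$, cube $Q'$ and tube $T'$. Let $\theta$ and $(u_j,H_j,k_j)$ be the data fixed for it in Step 1. Let $\xi$ be a unit vector tangent to $S$ at $v$, and put $s=r/(4A)$. There are disjoint caps $B_j\subset B'$, of radius $\gtrsim_Ar$, such that
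\begin{equation}\label{slab}
|\xi\cdot(u-v)-su_j|\le\theta s/2\qquad\text{for all }u\in B_j.
\end{equation}
By Step 2, the reserves $(B_j,\rho')$ are wide. Replace $(B',\rho')$ by them, and refine each one until its main reserves have size at most $\theta s/(2\sqrt d)$.

Among the last main reserves coming from $B_j$, select those whose value $x$ satisfies $\xi\cdot x/s\in H_j$. If $k_j=0$, put the selected reserves in the first class. If $k_j=\pm1$, subdivide each of them once more, with $k=k_j$. Discard all remaining main reserves. The seams created in this step have total measure $\lesssim A|T'|/L(\rho')$, which is at most $|T'|/4$ by Step 2. Doing this for every $T'$, we get (2).

\emph{Step 4. The winding number.} Let $z=(y,t)$ lie outside all seam tubes. Apply Lemma \ref{subdivide}(3) to the first subdivision of $(B_j,\rho')$. Since $r<\de(\rho')$, it shows that $z$ is in the tube of $(B_j,\rho')$ if and only if $z\in T'$. So if $z\notin T'$, the moves made in $B'$ do not change the winding number at $z$.

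If $z\in T'$, then for each $j$ it lies in exactly one of the last main tubes of the refinement of $(B_j,\rho')$. Let $x_j$ be the value of that reserve, and put
$$\zeta=\xi\cdot(y-tv)/s,\qquad \zeta_j=\xi\cdot x_j/s.$$
By \eqref{slab} and the bound on the size, $|\zeta_j-(\zeta-tu_j)|\le\theta$. By Lemma \ref{pattern}(1), either $z$ is in a tube of the first class, or the winding number at $z$ has changed by
$$\sum_jk_j\one_{H_j}(\zeta_j)=h(t)=f(z).$$
This proves (3).

\emph{Step 5. The first class.} Suppose $z$ is in a tube of the first class that comes from $B'$. Then $y-tv$ is in the double of $Q'$. The computation in Step 4 also shows that, modulo translations of $\zeta$ by integers, $(\zeta,t)$ is in the set of Lemma \ref{pattern}(2). Since $s<\rho'$, these points have measure $\lesssim(|J(T')|+\eta/|T|)\,|T'|$. Summing over $T'$ and using \eqref{badtimes} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{holderboundary}]
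A \emph{configuration} is a Lipschitz map $g$ together with finitely many wide reserves with disjoint caps, such that $\wind_g=0$ almost everywhere outside their tubes. For example, take $g=0$ with one reserve of size $2$ and radius $\de(2)/2$. Its tube contains $K_*(0)=\{|y|\le t\}$. We start from this configuration.

Given a configuration and some of its reserves, assign each point in the union of their tubes to the first of these tubes that contains it. Apply Proposition \ref{cancel} to each of these reserves, with $f$ equal to $-\wind_g$ on its assigned set and to $0$ elsewhere and on $\Sigma(g)$. The result is again a configuration.

Do this first for all the reserves, then for the resulting reserves of the second class, and so on. The total measure of the second class is halved each time, while the union of all the first classes can be kept as small as we wish. We thus obtain successive configurations $g_1,g_2,\dots$ such that the tubes of $g_k$ have a union of measure less than $1/k$.

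By Lemma \ref{subdivide}(1) and (2), all later moves change $g_k$ only inside its caps. On a cap belonging to a reserve of size $\rho$, they change it by at most $2\rho$ in the maximum norm. Since $(2\rho)^d<1/k$, the $g_k$ converge uniformly to a continuous map $g$.

Let $3T$ be the tube with the same axis as $T$ and three times its size. The linear homotopy from $g_k$ to $g$ shows that
$$K_*(g)\subset K_*(g_k)\cup\bigcup3T,$$
where $T$ runs over the tubes of $g_k$. By the Vitali covering lemma in each time slice, $|\bigcup3T|\lesssim|\bigcup T|$. Therefore $|K_*(g)|\lesssim1/k$ for all $k$, and $|K_*(g)|=0$.

It remains to bound the H\"older norm. Let $\psi$ be the change made by subdividing a wide reserve of size $\rho$. By Lemma \ref{subdivide}(1),
$$\|\psi\|_{C^\alpha}\lesssim\rho\,\bigl(L(\rho)^3/r\bigr)^\alpha\le C\rho^{1-\alpha/\beta-3\mu}\le C'\rho^\mu,$$
where $C$ and $C'$ depend only on the constants fixed at the start of this section.

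Say that a reserve has depth $j$ if it descends from the initial one through $j$ subdivisions. Its size is then at most $2^{1-j}$. The subdivided reserves of a given depth have disjoint caps, and the $C^\alpha$ norm of a sum of disjointly supported functions is at most twice the largest of their norms. So
$$\|g_k\|_{C^\alpha}\lesssim C'\sum_{j\ge0}2^{(1-j)\mu}$$
for all $k$. Hence $g\in C^\alpha$.
\end{proof}

\section{Sobolev regular Kakeya map}\label{sobolevsec}

The sphere $S$ has dimension $d-1>1$. The Sobolev embedding theorem \cite[Section 2.7.1]{Tr} therefore gives $W^{1,d-1}(S)\subset W^{1-1/d,d}(S)$, and Theorem \ref{sobolev}(1) follows from Proposition \ref{positive}. By Theorem \ref{extension}, part (2) follows from the next result.

\begin{theorem}\label{sobolevboundary}
There is a continuous $g:S\to\R^d$ with $g\in W^{1,p}(S)$ for all $1\le p<d-1$ and $|K_*(g)|=0$.
\end{theorem}

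\begin{proof}
Repeat the construction of Section \ref{holdersec}, with any fixed choice of the constants, but drop the requirement that reserves be wide. That requirement served only for the final H\"older estimate. Without it, we may shrink the cap of a reserve concentrically, as much as we like, just before subdividing. This does not change its tube.

By Lemma \ref{subdivide}(1), a subdivision of a reserve of size $\rho$ and radius $r$ makes a change $\psi$ with
$$\|\psi\|_{W^{1,p}(S)}\lesssim L(\rho)^3\rho\,r^{\frac{d-1}p-1}.$$
For fixed $\rho$ and $p<d-1$, this tends to $0$ with $r$. Number the subdivisions in the order in which they are performed. Before the $j$-th one, shrink the cap so that the change has norm at most $2^{-j}$ in $W^{1,p_j}$, where $p_j=d-1-1/j$.

As before, the limit $g$ is continuous and $|K_*(g)|=0$. The series of changes converges in $W^{1,p}$ for every $p<d-1$.
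\end{proof}

\section{Other results and questions}\label{othersec}

\subsection{Fractional Sobolev spaces}
Our results settle the whole scale $W^{s,p}$ with $s\le1$, apart from one half-line.

\begin{corollary}
Let $n\ge4$, $0<s\le1$ and $1\le p<\infty$, and exclude the case in which $s=\frac{n-2}{n-1}$ and $p>n-1$. Then $|K(c)|>0$ for all continuous $c$ with $c|_S\in W^{s,p}$ if and only if
$$s\ge\frac{n-2}{n-1}\qquad\text{and}\qquad sp\ge n-2.$$
\end{corollary}

\begin{proof}
If both inequalities hold, then $W^{s,p}(S)\subset W^{1-1/d,d}(S)$ by Sobolev embedding, and Proposition \ref{positive} applies. If $s<\frac{d-1}d$, use Theorem \ref{holder}(2) with some $\alpha>s$.

If $sp<d-1$, use Theorem \ref{sobolev}(2). For $p<d-1$ its boundary values lie in $W^{1,p}\subset W^{s,p}$. For $p\ge d-1$, choose $q$ with $\max(1,sp)<q<d-1$. In local coordinates, a bounded $g\in W^{1,q}$ satisfies
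$$\|g(\cdot+h)-g\|_{L^p}^p\lesssim_{g,p,q}|h|^q,$$
and so $g\in W^{s,p}$.
\end{proof}

\subsection{What remains open}
By Theorem \ref{extension}, the missing case of Theorem \ref{holder} is exactly the following question about the boundary values.

\begin{question}
Is $|K_*(g)|>0$ for every $g\in C^{\frac{n-2}{n-1}}(S,\R^{n-1})$?
\end{question}

Neither of our arguments reaches this exponent. The integral \eqref{trace} can diverge logarithmically. On the other side, at $\beta=\frac{d-1}d$ subdivision no longer gains slack, so nothing pays for the patterns in Proposition \ref{cancel}.

As in \cite{FG}, regularity is imposed here only on $S$, and our proof gives no H\"older bound in the interior of $D$. We do not know whether $|K(c)|=0$ is possible for a map $c$ that is H\"older continuous on all of $D$. Finally, Theorem \ref{holder}(1) also holds for $n=3$, by Proposition \ref{positive}, but we make no claim of sharpness in that dimension.

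\end{document}
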